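\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,booktabs}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{Burkhardt invariants and periods of $K3$ surfaces\\ via tangent lines of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagano and Shiga expressed the inverse period mapping of the $K3$ surfaces polarized by $U\oplus E_8(-1)\oplus E_6(-1)$ through the Burkhardt invariants of five Hermitian theta functions. We give a short proof of their formula by recovering a plane cubic from its tangent lines. The proof uses neither Siegel modular forms nor the discriminant of weight $90$, and all of its calculations are done by hand.
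\end{abstract}

\section*{Introduction}

The coefficients of a Weierstrass cubic, regarded as functions of its period, are multiples of the Eisenstein series of weights $4$ and $6$. The weights determine them up to constants, and the degeneration at the cusp then determines the constants up to a change of scale. This paper treats the $K3$ surfaces
\begin{align}\label{St}
S(t):\quad z_0^2=y_0^3+(t_4x_0^4+t_{10}x_0^3)y_0+x_0^7+t_6x_0^6+t_{12}x_0^5+t_{18}x_0^4
\end{align}
in the same way. By Nagano \cite{N}, their coefficients are Hermitian modular forms $t_k(W)$ for $\mathbb{Q}(\sqrt{-3})$. The main theorem of Nagano-Shiga \cite{NS} is the formula
\begin{align}\label{Main}
(t_4:t_6:t_{10}:t_{12}:t_{18})=(-3B_4:-2B_6:2^9\cdot 3\,B_{10}:2^9B_{12}:-2^{16}B_{18}),
\end{align}
where $B_k$ is the Burkhardt invariant of degree $k$, evaluated at the theta functions of Dern-Krieg \cite{DK}. Our aim is a direct proof of (\ref{Main}).

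Let us describe the earlier approaches. The proof in \cite{NS} takes the first four constants from the formula of Clingher-Doran \cite{CD} for the subfamily $t_{18}=0$ (see also Kumar \cite{K}), after expanding the Igusa invariants. It also uses the vanishing of $B_{18}$ on the Siegel locus, a theta relation of Freitag-Salvati Manni \cite{FSM}. The last constant is found by substituting Fourier series on the locus $\{z=-w\}$ into a discriminant $d_{90}(t)$ with about a hundred terms. Clingher-Malmendier-Williams \cite{CMW1} identify the coefficients of another fibration on these surfaces by comparing Fourier coefficients, again starting from the Siegel case and a discriminant. For the larger family polarized by $U\oplus E_8(-1)$, Sakai \cite{Sa} proposed a formula by solving for $76$ constants from Fourier-Jacobi expansions. Its identification with the inverse period mapping is treated in \cite{CMW2}.

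We keep one idea of \cite{NS}: the surface acquires a singular point on $\{z=-w\}$. Instead of eliminating this point to form $d_{90}$, we follow it to the cusp. There it becomes the point of contact of a line with a plane cubic. The leading terms of the theta series give the lines, and one differentiation gives their envelope. This leaves one constant, which we read off at a single point of the period domain (see Table 1).

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Step & Proof in \cite{NS} & This Paper\\
\midrule
$t_{18}$ is a multiple of $B_{18}$ & theta relation on the Siegel locus & limit of a singular point\\
The constants & \cite{CD}, Igusa invariants and $d_{90}$ & an envelope and one special value\\
\bottomrule
\end{tabular}
\caption{The two proofs of (\ref{Main})}
\end{table}

The rescaling that we use at the cusp is the familiar degeneration to a rational elliptic surface (see \cite{MV}, \cite{Sa}). The final evaluation takes place in Inose's family \cite{I}, where matching extra singularities with special periods is also a known device (see \cite{CCLM}).

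Besides standard facts on elliptic surfaces and modular forms, we quote only the results which make the two sides of (\ref{Main}) elements of the same ring. They are Nagano's theorem (Theorem \ref{ThmN}), the correspondence between orthogonal and Hermitian modular forms (Section 3.1), and the modularity of the $B_k$ (Proposition \ref{PropMod}). All three precede \cite{NS} and are used there too.

Section 1 sets up the period mapping. Section 2 contains three lemmas on singular points and tangent lines. In Section 3, we pass to Hermitian modular forms. In Section 4, we compute the leading terms of the $B_k$ and prove (\ref{Main}) (Theorem \ref{ThmMain}).

\section{Lattice polarized $K3$ surfaces}

Set
$$
T^*=\{t=(t_4,t_6,t_{10},t_{12},t_{18})\in\mathbb{C}^5 \mid (t_{10},t_{12},t_{18})\neq(0,0,0)\},
$$
and let $T$ be its image in $\mathbb{P}(4,6,10,12,18)$. For $t\in T^*$, the equation (\ref{St}) is the Weierstrass model of an elliptic $K3$ surface $X(t)$ over the $x_0$-line. The fibre over $\infty$ has type $II^*$. The fibre over $0$ has type $IV^*$ if $t_{18}\neq0$, and type $III^*$ or $II^*$ otherwise.

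Thus $X(t)$ is polarized by $M=U\oplus E_8(-1)\oplus E_6(-1)$. The summand $U$ is spanned by a fibre and the zero section, and the other two summands by components of the above fibres. The orthogonal complement of $M$ in the $K3$ lattice is $A=U\oplus U\oplus A_2(-1)$. We fix a basis $e_1,\dots,e_6$ of $A$ in which
$$
(\xi,\xi)=2\xi_1\xi_2+2\xi_3\xi_4-2(\xi_5^2-\xi_5\xi_6+\xi_6^2).
$$
Let $\mathcal{D}$ be one of the two components of $\{[\xi]\in\mathbb{P}(A\otimes\mathbb{C})\mid(\xi,\xi)=0,\ (\xi,\bar\xi)>0\}$, and let $\mathcal{D}^*$ be the punctured cone over it. Let $\Gamma$ be the group of isometries of $A$ which preserve $\mathcal{D}$ and act trivially on $A^\vee/A$. A marking compatible with the polarization sends $H^{2,0}(X(t))$ to a line in $A\otimes\mathbb{C}$. This defines the period mapping $\bar\Phi:T\to\mathcal{D}/\Gamma$.

A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function on $\mathcal{D}^*$ which is homogeneous of degree $-k$. We consider even weights only.

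\begin{thm}[\cite{N}, Section 2 and Theorem 5.1]\label{ThmN}
The mapping $\bar\Phi$ is an isomorphism. Its inverse has the form $[\xi]\mapsto(t_4(\xi):\dots:t_{18}(\xi))$, where $t_k$ is a modular form of weight $k$. These five forms freely generate the ring of modular forms of even weight.
\end{thm}

\begin{rem}\label{RemScale}
The theorem remains true if every $t_k$ is replaced by $\lambda^kt_k$ for one constant $\lambda\in\mathbb{C}^*$. This amounts to rescaling the holomorphic $2$-form, and it does not affect (\ref{Main}).
\end{rem}

\section{Singular points and tangent lines}

Over $x_0\neq0,\infty$, the substitution $(x_0,y_0)=(x,x^2y)$ turns (\ref{St}) into $(z_0/x^3)^2=F_t(x,y)$, where
\begin{align}\label{F}
F_t(x,y)=g_t(y)+x+\frac{t_{10}y+t_{12}}{x}+\frac{t_{18}}{x^2},\qquad g_t(y)=y^3+t_4y+t_6.
\end{align}

\begin{df}
A point $t\in T^*$ is critical if $S(t)$ has a singular point over $x_0\neq0,\infty$. Equivalently, $F_t$ and its two partial derivatives have a common zero in $\mathbb{C}^*\times\mathbb{C}$.
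\end{df}

\begin{lem}\label{LemRoots}
Let $[\xi]\in\mathcal{D}$ represent $\bar\Phi([t])$. Suppose that $\xi$ is orthogonal to $r$ linearly independent $(-2)$-vectors of $A$. If $r\geq1$ and $t_{18}\neq0$, or if $r\geq3$, then $t$ is critical.
\end{lem}

\begin{proof}
Let $V\subset{\rm NS}(X(t))\otimes\mathbb{Q}$ be spanned by the fibre components which miss the zero section. Let $\delta\in{\rm NS}(X(t))$ be a $(-2)$-class orthogonal to $U$. By Riemann-Roch, $\delta$ or $-\delta$ is effective. Since $\delta$ is orthogonal to a fibre, it is a combination of fibre components. Since it is also orthogonal to the zero section, it lies in $V$.

This applies to the roots of $E_8(-1)\oplus E_6(-1)$ and to the $r$ given vectors, so $\dim V\geq14+r$. The fibres over $0$ and $\infty$ contribute at most $16$ to $\dim V$, and exactly $14$ if $t_{18}\neq0$. Hence there is a third reducible fibre, which gives a singular point of the Weierstrass model.
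\end{proof}

Next, we follow a singular point as $t_{18}$ tends to $0$. For $t_{18}\neq0$, set
\begin{align}\label{P}
P_t(y)=g_t(y)-\frac{(t_{10}y+t_{12})^2}{4t_{18}}.
\end{align}

\begin{lem}\label{LemLimit}
Suppose that, along a sequence of critical points $t$ with $t_{18}\neq0$, we have $t_{18}\to0$, $g_t\to g$ and $P_t\to P$. Then at least one of the cubics $g$ and $P$ has a multiple root.
\end{lem}

\begin{proof}
Choose $\varepsilon$ with $\varepsilon^2=t_{18}$, and put $\ell_t(y)=(t_{10}y+t_{12})/(2\varepsilon)$. Since $\ell_t^2=g_t-P_t$ converges, we may pass to a subsequence with $\ell_t\to\ell$. Then $P=g-\ell^2$. In the coordinate $p=\varepsilon/x$, we have
$$
F_t=g_t(y)+2\ell_t(y)p+p^2+\varepsilon/p.
$$
At a singular point, $F_t+p\,\partial_pF_t$, $\partial_yF_t$ and $p^2\partial_pF_t$ vanish. That is,
\begin{align}\label{Three}
g_t+4\ell_tp+3p^2=0,\qquad g_t'+2\ell_t'p=0,\qquad 2p^2(\ell_t+p)=\varepsilon.
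\end{align}
The first equation gives $|p|\leq C(1+|y|^{3/2})$ and the second gives $|y|^2\leq C(1+|p|)$, with $C$ independent of the term of the sequence. So the singular points stay bounded. A limit point $(y,p)$ satisfies (\ref{Three}) with $g,\ell,0$ in place of $g_t,\ell_t,\varepsilon$. If $p=0$, then $g(y)=g'(y)=0$. Otherwise $p=-\ell(y)$, and the first two equations read $P(y)=P'(y)=0$.
\end{proof}

When $g$ has simple roots, the lemma says that the line $s=\ell(y)$ is tangent to the curve $s^2=g(y)$. The next lemma finds the envelope of the family of lines which will arise in Section 4. Set
\begin{align}\label{R}
L(y,u)=(u^2-9)y+u^2+15,\qquad R(y,u)=\frac{L(y,u)^2}{(u-3)^3(u+1)}.
\end{align}

\begin{lem}\label{LemEnvelope}
Let $h\in\mathbb{C}[y]$ be a cubic. If $h(y)-R(y,u)$ has a multiple root for infinitely many values of $u$, then $h=-\frac13(y^3-3y-2)$.
\end{lem}

\begin{proof}
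The discriminant of $h-R$ is a rational function of $u$, so it vanishes identically. A cubic has at most one multiple root, so this root $\eta$ lies in $\mathbb{C}(u)$. Differentiate $h(\eta)=R(\eta,u)$ with respect to $u$. Since $h'(\eta)=\partial_yR(\eta,u)$, we get $\partial_uR(\eta,u)=0$. From $L=(u^2-9)(y+1)+24$, we find
$$
\partial_uR=\frac{4uL\,\big((u-3)(u+1)(y+1)-L\big)}{(u-3)^4(u+1)^2}
=-\frac{8uL\,\big((u-3)(y+1)+12\big)}{(u-3)^4(u+1)^2}.
$$
If $L(\eta,u)=0$, then $\eta=-(u^2+15)/(u^2-9)$ is a non-constant root of $h$, which is impossible. Therefore
$$
\eta+1=\frac{12}{3-u},\qquad \eta-2=\frac{3(u+1)}{3-u},\qquad L(\eta,u)=-12(u+1).
$$
It follows that
$$
h(\eta)=\frac{144(u+1)}{(u-3)^3}=-\frac13(\eta+1)^2(\eta-2).
$$
As $\eta$ is not constant, this determines $h$.
\end{proof}

\section{Hermitian modular forms}

\subsection{Modular isomorphism}

Put $\rho=\frac{1+\sqrt{-3}}{2}$ and $\mathfrak{O}=\mathbb{Z}[\rho]$. Let $\mathbb{H}_I$ be the set of complex matrices $W=\begin{pmatrix}\tau&z\\ w&\tau'\end{pmatrix}$ for which ${\rm Im}\,W=\frac{1}{2\sqrt{-1}}(W-{}^t\overline{W})$ is positive definite. As in \cite{NS}, we identify $\mathbb{H}_I$ with $\mathcal{D}$ through
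$$
\xi(W)=(1,-\det W,\tau,\tau',\xi_5,\xi_6),\qquad z=\rho\xi_5+\bar\rho\xi_6,\quad w=\bar\rho\xi_5+\rho\xi_6.
$$
Then $\Gamma\cap SO(A)$ corresponds to $SU(2,2;\mathfrak{O})/\{\pm1\}$ (see \cite{KRW}), and the other coset in $\Gamma$ contains the mapping $W\mapsto{}^tW$. Evaluation at $\xi(W)$ identifies the modular forms of even weight $k$ with the holomorphic functions $f$ on $\mathbb{H}_I$ such that
\begin{align}\label{Herm}
f({}^tW)=f(W),\qquad f(\gamma W)=\det(cW+d)^kf(W)
\end{align}
for all $\gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SU(2,2;\mathfrak{O})$. Here $\gamma W=(aW+b)(cW+d)^{-1}$. We write $t_k(W)=t_k(\xi(W))$ and $t(W)=(t_4(W),\dots,t_{18}(W))$.

\begin{lem}\label{LemCritical}
The point $t(W)$ is critical in each of the following cases.

(1) $z=-w$ and $t_{18}(W)\neq0$.

(2) $z=w=0$ and $\tau=\tau'$.
\end{lem}

\begin{proof}
In case (1), we have $\xi_5+\xi_6=z+w=0$, so $\xi(W)$ is orthogonal to $e_5+e_6$. In case (2), it is orthogonal to $e_5$, $e_6$ and $e_3-e_4$. These are $(-2)$-vectors, and Lemma \ref{LemRoots} applies.
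\end{proof}

\subsection{Cusp forms}

Let $f$ be a modular form of weight $k$. By (\ref{Herm}) and the Koecher principle, $f({\rm diag}(\tau,\tau'))$ is a modular form of weight $k$ for $SL_2(\mathbb{Z})$ in each variable. The Siegel operator
$$
\phi(f)(\tau)=\lim_{\tau'\to\sqrt{-1}\infty}f({\rm diag}(\tau,\tau'))
$$
is a homomorphism to the ring of elliptic modular forms. The elements of its kernel are called cusp forms. We denote by $\mathcal{E}_4,\mathcal{E}_6$ the elliptic Eisenstein series with constant term $1$, and put $\Delta=(\mathcal{E}_4^3-\mathcal{E}_6^2)/1728$.

\begin{lem}\label{LemCusp}
The forms $t_{10}$, $t_{12}$ and $t_{18}$ are cusp forms.
\end{lem}

\begin{proof}
Otherwise, for some $\tau$, the point $t({\rm diag}(\tau,\tau'))$ has a limit in $T^*$ as $\tau'\to\sqrt{-1}\infty$. The function $\det({\rm Im}\,W)\sum_k|t_k(W)|^{2/k}$ is continuous and $\Gamma$-invariant, so it is a continuous function on $\mathcal{D}/\Gamma\simeq T$. Hence it has a finite limit along this path. But the sum has a positive limit and $\det({\rm Im}\,W)\to\infty$, a contradiction.
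\end{proof}

\section{Theta expression of the inverse period mapping}

\subsection{Theta functions and Burkhardt invariants}

Let $\nu_0,\dots,\nu_4$ be the vectors $(0,0),(1,0),(0,1),(1,-1),(1,1)$. The theta functions of Dern-Krieg are
$$
\Theta_j(W)=\sum_{v\in\mathfrak{O}^2+\nu_j/\sqrt{-3}}e^{2\pi\sqrt{-1}\,\bar vW\,{}^tv}\qquad(j=0,\dots,4).
$$
The substitution $v\mapsto-\bar v$ shows that $\Theta_j({}^tW)=\Theta_j(W)$.

For $n_1\geq\dots\geq n_4\geq0$, let the symbol $(n_0;n_1,n_2,n_3,n_4)$ denote the sum of the distinct monomials $Y_0^{n_0}Y_1^{m_1}\cdots Y_4^{m_4}$, where $(m_1,\dots,m_4)$ is a permutation of $(n_1,\dots,n_4)$. Final zeros are omitted. The Burkhardt invariants, normalized as in \cite{NS}, are
{\small
\begin{align*}
B_4={}&(4;0)+8(1;3)+48(0;1,1,1,1),\\
B_6={}&(6;0)-20(3;3)+360(2;1,1,1,1)+80(0;3,3)-8(0;6),\\
B_{10}={}&\underline{(6;1,1,1,1)-(4;3,3)}+(3;4,1,1,1)+9(2;2,2,2,2)+(1;6,3)-6(1;3,3,3)\\
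&-2(0;7,1,1,1)+2(0;4,4,1,1),\\
B_{12}={}&\underline{3(8;1,1,1,1)+5(6;3,3)}-33(5;4,1,1,1)+243(4;2,2,2,2)-(3;6,3)-102(3;3,3,3)\\
&+30(2;7,1,1,1)+78(2;4,4,1,1)-108(1;5,2,2,2)-4(0;9,3)+16(0;6,6)\\
&-8(0;6,3,3)+168(0;3,3,3,3),\\
B_{18}={}&\underline{3(10;2,2,2,2)-4(9;3,3,3)+6(8;4,4,1,1)-(6;6,6)}-18(7;5,2,2,2)+10(6;6,3,3)\\
&+96(6;3,3,3,3)-12(5;7,4,1,1)-90(5;4,4,4,1)+27(4;8,2,2,2)+108(4;5,5,2,2)\\
&+2(3;9,6)-8(3;9,3,3)+4(3;6,6,3)-168(3;6,3,3,3)+6(2;10,4,1,1)-24(2;7,7,1,1)\\
&+12(2;7,4,4,1)+315(2;4,4,4,4)-12(1;11,2,2,2)+18(1;8,5,2,2)-72(1;5,5,5,2)\\
&-(0;12,6)+2(0;12,3,3)+2(0;9,9)-2(0;9,6,3)-8(0;9,3,3,3)+6(0;6,6,6)+8(0;6,6,3,3).
\end{align*}
}%
In $B_{10}$, $B_{12}$ and $B_{18}$, only the underlined coefficients will enter our calculation. Put $\Theta={}^t(\Theta_0,\dots,\Theta_4)$ and $B_k(W)=B_k(\Theta(W))$.

\begin{prop}[\cite{DK}, Theorem 8, and \cite{B}]\label{PropMod}
There is a representation $\Psi$ of $SU(2,2;\mathfrak{O})$ on $\mathbb{C}^5$ such that $\Theta(\gamma W)=\det(cW+d)\Psi(\gamma)\Theta(W)$. Its image is the Burkhardt group, which leaves the polynomials $B_k$ invariant.
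\end{prop}

Consequently, $B_k(W)$ satisfies (\ref{Herm}) and is a modular form of weight $k$.

\subsection{Leading terms}

We need the $B_k$ only at the points
\begin{align}\label{Slice}
W=\begin{pmatrix}\tau&z\\ -z&\tau'\end{pmatrix},\qquad z=\frac{\sqrt{-3}\,\theta}{2\pi},\quad\theta\in\mathbb{R},
\end{align}
where $\tau$ and $\tau'$ are arbitrary in the upper half plane. Set
$$
q_1=e^{2\pi\sqrt{-1}\tau},\qquad q_2=e^{2\pi\sqrt{-1}\tau'},\qquad u=1+2\cos\theta\in[-1,3].
$$
For fixed $\theta$, dots will stand for a convergent power series in $q_1,q_2$ without constant term.

\begin{prop}\label{PropLead}
(1) At the points (\ref{Slice}), we have $B_4=1+\cdots$, $B_6=1+\cdots$ and
\begin{align*}
B_{10}&=3^4q_1q_2\,(u^2-9+\cdots),\\
B_{12}&=3^5q_1q_2\,(u^2+15+\cdots),\\
B_{18}&=3^9q_1^2q_2^2\,\big((u-3)^3(u+1)+\cdots\big).
\end{align*}

(2) At $W={\rm diag}(\tau,\tau')$, we have
$$
B_4=\mathcal{E}_4(\tau)\mathcal{E}_4(\tau'),\quad B_6=\mathcal{E}_6(\tau)\mathcal{E}_6(\tau'),\quad B_{12}=2^33^6\Delta(\tau)\Delta(\tau'),\quad B_{10}=B_{18}=0.
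$$

(3) For every $\theta$, we have $B_4|_{q_2=0}=\mathcal{E}_4(\tau)$ and $B_6|_{q_2=0}=\mathcal{E}_6(\tau)$.
\end{prop}

\begin{proof}
(1) The term of $\Theta_j$ indexed by $v=(v_1,v_2)$ is $q_1^{|v_1|^2}q_2^{|v_2|^2}e^{-2\sqrt{-3}\,\theta\,{\rm Im}(\bar v_1v_2)}$. The norms in the coset $\mathfrak{O}\pm1/\sqrt{-3}$ lie in $\frac13+\mathbb{Z}_{\geq0}$. Its elements of norm $\frac13$ are the three numbers $\pm\omega/\sqrt{-3}$ with $\omega^3=1$. For the nine pairs of such elements in two given cosets, ${\rm Im}(\bar v_1v_2)$ takes each of the values $0,\pm\sqrt3/6$ three times. Hence
$$
\Theta_0=1+\cdots,\qquad \Theta_j=3q_j^{1/3}(1+\cdots)\ \ (j=1,2),\qquad \Theta_j=3(q_1q_2)^{1/3}(u+\cdots)\ \ (j=3,4).
$$
So $\Theta_0^{n_0}\Theta_1^{m_1}\cdots\Theta_4^{m_4}$ is a power series times $q_1^{(m_1+m_3+m_4)/3}q_2^{(m_2+m_3+m_4)/3}$. For the monomials of the $B_k$, both exponents are integers, because the $m_i$ are congruent modulo $3$. This gives the assertion for $B_4$ and $B_6$.

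Both exponents are at least $(n_2+n_3+n_4)/3$, and both equal this number exactly when $m_1=m_2=n_1$. Every symbol in $B_{10}$ and $B_{12}$ has $n_2+n_3+n_4\geq3$, and every symbol in $B_{18}$ has $n_2+n_3+n_4\geq6$. The underlined symbols are those with equality and with $n_1=n_2$. Their monomials with $m_1=m_2=n_1$ give the leading coefficients
$$
3^4u^2-3^6,\qquad 3\cdot3^4u^2+5\cdot3^6,\qquad 3\cdot3^8u^4-4\cdot2\cdot3^9u^3+6\cdot3^{10}u^2-3^{12}.
$$
The last one is $3^9(u^4-8u^3+18u^2-27)=3^9(u-3)^3(u+1)$.

(2) Put $\theta=0$, so that $u=3$. In each variable, $B_k$ is an elliptic modular form of weight $k$. The spaces of weights $4$ and $6$ are spanned by $\mathcal{E}_4$ and $\mathcal{E}_6$. By (1), $B_{10}$ and $B_{12}$ are divisible by $\Delta$, and $B_{18}$ by $\Delta^2$. Comparing weights and leading coefficients gives the formulas.

(3) The terms of $\Theta_j$ with $v_2=0$ do not depend on $\theta$, so this follows from (2).
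\end{proof}

\subsection{Determination of the coefficients}

\begin{lem}\label{LemShape}
There are constants $c_4,c_6,c_{10},c_{12}\in\mathbb{C}^*$ and $(c_{18},\alpha,\beta)\neq(0,0,0)$ such that
$$
t_k=c_kB_k\quad(k=4,6,10,12),\qquad t_{18}=c_{18}B_{18}+\alpha B_4^2B_{10}+\beta B_6B_{12}.
$$
\end{lem}

\begin{proof}
By Theorem \ref{ThmN}, the spaces of weights $4$ and $6$ are spanned by $t_4$ and $t_6$. This gives $c_4$ and $c_6$. Now $\phi(t_4)=c_4\mathcal{E}_4$ and $\phi(t_6)=c_6\mathcal{E}_6$ are algebraically independent. Together with Lemma \ref{LemCusp}, this shows that the ideal of cusp forms is $(t_{10},t_{12},t_{18})$. Its parts of weights $10$, $12$ and $18$ have dimensions $1$, $1$ and $3$. By Proposition \ref{PropLead} (1), the sets $\{B_{10}\}$, $\{B_{12}\}$ and $\{B_{18},B_4^2B_{10},B_6B_{12}\}$ consist of linearly independent cusp forms. So they are bases.
\end{proof}

\begin{lem}\label{LemTangent}
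We have $\alpha=\beta=0$. Moreover, for infinitely many $u$, the cubic
\begin{align}\label{Cubic}
y^3+c_4y+c_6-\frac{\big(c_{10}(u^2-9)y+3c_{12}(u^2+15)\big)^2}{12\,c_{18}(u-3)^3(u+1)}
\end{align}
has a multiple root.
\end{lem}

\begin{proof}
Let $m=2$ if $\alpha=\beta=0$, and $m=1$ otherwise. Consider $t=t(W)$ at the points (\ref{Slice}), near $q_1=q_2=0$. By Proposition \ref{PropLead} (1), for all but finitely many $u\in[-1,3]$, the function $t_{18}$ is $(q_1q_2)^m$ times a unit. Fix such a $u$. Since $q_1q_2$ divides $t_{10}$ and $t_{12}$, the coefficients of the cubic $P_t$ in (\ref{P}) are holomorphic at the origin.

Fix a small $q_1\neq0$ and let $q_2\to0$. The points $t$ are critical by Lemma \ref{LemCritical} (1). By Proposition \ref{PropLead} (3),
$$
g_t|_{q_2=0}=y^3+c_4\mathcal{E}_4(\tau)y+c_6\mathcal{E}_6(\tau).
$$
This cubic has simple roots for all small $q_1\neq0$, since $4c_4^3\mathcal{E}_4^3+27c_6^2\mathcal{E}_6^2$ is a non-zero power series in $q_1$. By Lemma \ref{LemLimit}, $P_t|_{q_2=0}$ has a multiple root.

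If $m=1$, then $P_t|_{q_2=0}=g_t|_{q_2=0}$, a contradiction. So $\alpha=\beta=0$ and $c_{18}\neq0$. Letting $q_1\to0$, we see that the discriminant of $P_t|_{q_1=q_2=0}$ vanishes. By Proposition \ref{PropLead} (1), this cubic is (\ref{Cubic}).
\end{proof}

\begin{thm}[\cite{NS}, Theorem 4.1]\label{ThmMain}
After one constant rescaling as in Remark \ref{RemScale}, we have
$$
t_4=-3B_4,\quad t_6=-2B_6,\quad t_{10}=2^9\cdot3\,B_{10},\quad t_{12}=2^9B_{12},\quad t_{18}=-2^{16}B_{18}.
$$
In particular, (\ref{Main}) holds in $\mathbb{P}(4,6,10,12,18)$ for every $W\in\mathbb{H}_I$.
\end{thm}

\begin{proof}
By Lemmas \ref{LemShape} and \ref{LemTangent}, we have $t_k=c_kB_k$ with $c_k\neq0$ for all five $k$. Rescaling with $\lambda^2=c_{10}/(3c_{12})$, we may assume $c_{10}=3c_{12}$. Then (\ref{Cubic}) equals $y^3+c_4y+c_6-\kappa R(y,u)$, where $\kappa=3c_{12}^2/(4c_{18})$ and $R$ is given by (\ref{R}). Lemma \ref{LemEnvelope} yields $y^3+c_4y+c_6=-\frac{\kappa}{3}(y^3-3y-2)$. Therefore $\kappa=-3$ and
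\begin{align}\label{Constants}
c_4=-3,\qquad c_6=-2,\qquad c_{10}=3c_{12},\qquad c_{18}=-\tfrac14c_{12}^2.
\end{align}

To find $c_{12}$, take $W={\rm diag}(\rho,\rho)$. We have $\mathcal{E}_4(\rho)=0$ and $\Delta(\rho)=-E/1728$, where $E=\mathcal{E}_6(\rho)^2\neq0$. By Proposition \ref{PropLead} (2),
$$
t(W)=(0,\,-2E,\,0,\,2^{-9}c_{12}E^2,\,0),\qquad F_t=y^3+t_6+x+\frac{t_{12}}{x}.
$$
This point is critical by Lemma \ref{LemCritical} (2). At a singular point we have $y=0$, $x^2=t_{12}$ and $t_6=-2x$. Hence $t_6^2=4t_{12}$, which gives $c_{12}=2^9$. The theorem now follows from (\ref{Constants}).
\end{proof}

The theta series and the polynomials $B_k$ have integer coefficients. So we also recover the rationality statement of \cite{NS}.

\begin{cor}
With the normalization of Theorem \ref{ThmMain}, the forms $t_4,t_6,t_{10},t_{12},t_{18}$ have integral Fourier coefficients. In particular, they are $\mathbb{Q}$-rational.
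\end{cor}

\end{document}
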